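\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{corollary}[proposition]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\def\sw#1{{\sb{(#1)}}}

\begin{document}

\title[The cleftness criterion for prolongations]{A short proof of the cleftness criterion for prolongations of comodule algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Brzezi\'nski--Zieli\'nski criterion for cleftness of a prolonged comodule algebra. The cleaving map is inverted in the full tensor product, where it is a product of two invertible maps. Its inverse takes values in the cotensor product because the latter is an equaliser of algebra maps. The non-triviality of the $U(1)$-prolongations of quantum spheres is then derived directly from the defining relations.
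\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In noncommutative geometry the role of principal bundles is played by {\em principal comodule algebras} \cite{Sch}, \cite{BM}, \cite{Haj}, \cite{BH}. Enlarging the structure group corresponds to {\em prolongation}, which uses a Hopf algebra map $H\to\bar H$ to turn an $\bar H$-comodule algebra $\bar A$ into the $H$-comodule algebra $\bar A\square_{\bar H}H$. Brzezi\'nski and Zieli\'nski showed that $\bar A\square_{\bar H}H$ is cleft exactly when some unital $\bar H$-colinear map $f:H\to\bar A$ is convolution invertible \cite[Proposition~4.1]{BZ}. This is the main general result of \cite{BZ}, and the statements made there on the triviality of bundles over quantum real projective spaces depend on it. Here we prove it, in full generality, in a few lines from the definitions.

The work lies in passing from $f$ to cleftness. In \cite{BZ} one first calculates how $f^{-1}$ transforms under the coaction. This rule is used to construct a map $\bar A\square_{\bar H}H\to\bar A^{\co\bar H}\ot H$, the map is inverted, and the normal basis characterisation of cleft extensions is invoked. Prolongations and reductions are studied further in \cite{BF}, \cite{HRZ}, \cite{FLP}, but we know of no other proof of the criterion. The proof below needs none of these four steps. They are replaced by the observation that two algebra maps which agree on an invertible element also agree on its inverse. Uniqueness of convolution inverses is an old device; it shows, for instance, that bialgebra maps respect antipodes \cite[Chapter~IV]{Swe}, and it gives the covariance of the inverse of a cleaving map \cite[Section~7.2]{Mon}. Our contribution is to apply it to the two maps that define the cotensor product, so that no covariance rule for $f^{-1}$ has to be found.

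Sections~\ref{sec.pre} and~\ref{sec.sph} fix the definitions of cleft extensions, prolongations and quantum spheres. The criterion is proved in Section~\ref{sec.cleft}, where we also recover the strong connection and the normal basis isomorphism of \cite{BZ}. In Section~\ref{sec.exam} it is applied to quantum spheres. In particular, we reprove that the $U(1)$-prolongation of $S^m_q$ is non-trivial for all $m>1$ \cite[Proposition~5.1]{BZ}, without using a classification of invertible elements. The presentations and representations of the prolonged algebras given in \cite{BZ} do not depend on the criterion, and we do not revisit them.

\subsection*{Notation}
The ground field is arbitrary in Sections~\ref{sec.pre} and~\ref{sec.cleft}, and is $\C$ elsewhere. Algebras are associative and unital, and algebra maps preserve $1$. We write $\Delta$, $\varepsilon$, $S$ for the structure maps of a Hopf algebra, and $\Delta(h)=h\sw1\ot h\sw2$, $\rho(a)=a\sw0\ot a\sw1$ for comultiplications and right coactions, with summation understood. An exponent $-1$ on a map defined on $H$ always means the convolution inverse.

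\section{Cleft extensions and prolongations}\label{sec.pre}

For a Hopf algebra $H$ and an algebra $R$, the space $\Hom(H,R)$ of linear maps is an algebra with the convolution product $(g*g')(h)=g(h\sw1)g'(h\sw2)$ and the identity $h\mapsto\varepsilon(h)1$. Composition with an algebra map $\varphi:R\to R'$ preserves this product and identity. Hence if $g$ is convolution invertible, then so is $\varphi\circ g$, and
\begin{equation}\label{inv}
(\varphi\circ g)^{-1}=\varphi\circ g^{-1}.
\end{equation}

\begin{definition}[see e.g.\ \cite{DT}, \cite{Mon}]
Let $A$ be a right $H$-comodule algebra, and put $A^{\co H}=\{a\in A\mid\rho(a)=a\ot1\}$. A {\em cleaving map} is a right $H$-colinear, convolution invertible map $j:H\to A$ with $j(1)=1$. If there is one, $A$ is a {\em cleft extension} of $A^{\co H}$. If there is one that is an algebra map, $A$ is {\em trivial}.
\end{definition}

In \cite{BZ} cleft extensions are described as principal comodule algebras with a cleaving map. Principality is well known to follow from the existence of $j$; for prolongations it is also checked in Remark~\ref{rem.data}.

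Let $\pi:H\to\bar H$ be a Hopf algebra map, $\bar A$ a right $\bar H$-comodule algebra and $B=\bar A^{\co\bar H}$. Define $\alpha,\beta:\bar A\ot H\to\bar A\ot\bar H\ot H$ by
$$
\alpha(a\ot h)=\rho(a)\ot h,\qquad \beta(a\ot h)=a\ot\pi(h\sw1)\ot h\sw2 .
$$
These are algebra maps for the factorwise products, since $\rho$, $\pi$ and $\Delta$ are algebra maps. They are also colinear when $H$ coacts by $\Delta$ on the last factor.

\begin{definition}[\cite{Sch}, \cite{BZ}]
The {\em prolongation} of $\bar A$ along $\pi$ is the right $H$-comodule algebra
$$
A=\bar A\square_{\bar H}H=\{x\in\bar A\ot H\mid\alpha(x)=\beta(x)\},
$$
with the coaction $\id\ot\Delta$.
\end{definition}

If $(\id\ot\Delta)(x)=x\ot1$, then applying $\id\ot\varepsilon\ot\id$ shows that $x$ has the form $a\ot1$. Such an element is in $A$ precisely when $a\in B$. Thus
\begin{equation}\label{coinv}
A^{\co H}=A\cap(\bar A\ot1)=B\ot1,
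\end{equation}
and we identify this algebra with $B$.

\section{Quantum spheres}\label{sec.sph}

We use the quantum spheres of \cite{Pod}, \cite{VS}, \cite{RTF} in the conventions of \cite[Section~3]{BZ}. Fix $0<q<1$ and $m\geq1$, and put $n=\lfloor m/2\rfloor$. The $*$-algebra $\cO(S^m_q)$ has generators $z_0,\ldots,z_n$ and relations
\begin{subequations}\label{sph}
\begin{gather}
z_iz_j=qz_jz_i\quad(i<j),\qquad z_iz_j^*=qz_j^*z_i\quad(i\neq j),\label{sph1}\\
z_iz_i^*=z_i^*z_i+(q^{-2}-1)\sum_{l>i}z_lz_l^*,\qquad\sum_{l=0}^nz_lz_l^*=1,\label{sph2}
\end{gather}
\end{subequations}
together with $z_n^*=z_n$ when $m$ is even. Declaring all the $z_i$ and $z_i^*$ odd defines a $\Z_2$-grading. This is the same as a coaction of the Hopf algebra $\cO(\Z_2)$, spanned by $1$ and a grouplike $u$ with $u^2=1$, and colinear maps are those that preserve parity. The even part of $\cO(S^m_q)$ is the algebra of the quantum real projective space $\mathbb{RP}^m_q$.

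Two of the spheres are quantum groups. The first is $\cO(S^1_q)=\cO(U(1))=\C[v,v^{-1}]$, with $v=z_0$ grouplike. The second is $\cO(S^3_q)=\cO(SU_q(2))$ \cite{Wor}, with the fundamental corepresentation matrix
$$
U=\begin{pmatrix}z_0&z_1^*\\-q^{-1}z_1&z_0^*\end{pmatrix}.
$$
The assignments $v\mapsto u$ and $U\mapsto\mathrm{diag}(u,u)$ define Hopf algebra maps to $\cO(\Z_2)$. In both cases the induced right coaction is the grading just described.

\section{The criterion for cleft prolongations}\label{sec.cleft}

In this section $\pi:H\to\bar H$ is any Hopf algebra map, $\bar A$ is any right $\bar H$-comodule algebra, $B=\bar A^{\co\bar H}$ and $A=\bar A\square_{\bar H}H$. We let $\bar H$ coact on $H$ from the right by $h\mapsto h\sw1\ot\pi(h\sw2)$.

\begin{proposition}[{\cite[Proposition~4.1]{BZ}}]\label{main}
The extension $B\subseteq\bar A\square_{\bar H}H$ is cleft if and only if some unital, right $\bar H$-colinear map $f:H\to\bar A$ is convolution invertible.
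\end{proposition}

\begin{proof}
To a linear map $f:H\to\bar A$ attach the $H$-colinear map
$$
j_f:H\longrightarrow\bar A\ot H,\qquad h\longmapsto f(h\sw1)\ot h\sw2 .
$$
Then $\alpha(j_f(h))=\rho(f(h\sw1))\ot h\sw2$ and $\beta(j_f(h))=f(h\sw1)\ot\pi(h\sw2)\ot h\sw3$, so
\begin{equation}\label{col}
f\text{ is $\bar H$-colinear}\quad\Longleftrightarrow\quad\alpha\circ j_f=\beta\circ j_f
\end{equation}
(to pass from right to left, apply $\varepsilon$ to the last factor).

Let $f$ be as in the statement. Then $j_f$ is unital, and it takes values in $A$ by \eqref{col}. In $\Hom(H,\bar A\ot H)$ it is the product of $h\mapsto f(h)\ot1$ and $h\mapsto1\ot h$, which have inverses $h\mapsto f^{-1}(h)\ot1$ and $h\mapsto1\ot S(h)$. So $j_f$ has an inverse in $\Hom(H,\bar A\ot H)$, and \eqref{inv} gives
\begin{equation}\label{key}
\alpha\circ j_f^{-1}=(\alpha\circ j_f)^{-1}=(\beta\circ j_f)^{-1}=\beta\circ j_f^{-1}.
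\end{equation}
Thus $j_f^{-1}$ also takes values in $A$, and $j_f$ is a cleaving map.

Conversely, let $j$ be a cleaving map. Since $\id\ot\varepsilon:A\to\bar A$ is an algebra map, $f=(\id\ot\varepsilon)\circ j$ is unital and convolution invertible. Applying $\id\ot\varepsilon\ot\id$ to $(\id\ot\Delta)(j(h))=j(h\sw1)\ot h\sw2$ gives $j=j_f$, so $f$ is colinear by \eqref{col}.
\end{proof}

The equivalence \eqref{col} is the standard Hom-cotensor relation, and the last paragraph is in substance the argument of \cite{BZ}. The simplification consists in the factorisation of $j_f$ together with \eqref{key}. Neither the antipode of $\bar H$ nor the bijectivity of that of $H$ has been used, so $\bar H$ may be any bialgebra and $\pi$ any bialgebra map.

\begin{corollary}\label{cor.triv}
The prolongation $\bar A\square_{\bar H}H$ is trivial if and only if there is a right $\bar H$-colinear algebra map $H\to\bar A$.
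\end{corollary}

\begin{proof}
An algebra map $f$ has the convolution inverse $f\circ S$. Both $f\mapsto j_f=(f\ot\id)\circ\Delta$ and $j\mapsto(\id\ot\varepsilon)\circ j$ take algebra maps to algebra maps.
\end{proof}

\begin{remark}\label{rem.data}
The explicit formulae of \cite[Section~4]{BZ} are not needed for the criterion, but they are easily recovered. What follows is the usual theory of cleft extensions \cite{DT}, specialised to $j=j_f$. The factorisation of $j$ gives $j^{-1}(h)=f^{-1}(h\sw2)\ot S(h\sw1)$. As $S$ reverses the comultiplication,
\begin{equation}\label{left}
(\id\ot\Delta)(j^{-1}(h))=j^{-1}(h\sw2)\ot S(h\sw1).
\end{equation}
The map $\ell:H\to A\ot A$, $\ell(h)=j^{-1}(h\sw1)\ot j(h\sw2)$, is unital, and multiplying its two factors gives $\varepsilon(h)1$. It is right colinear because $j$ is, and \eqref{left} is the required covariance of its first factor. These are the four axioms of a strong connection \cite[Definition~2.1]{BZ}, so $A$ is principal when $S$ is bijective, as is assumed there. The same $\ell$ is written down in \cite{BZ} after the proof of the criterion, and the formulae for $j$ and $j^{-1}$ can be read off from it.

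Next put $p(a\ot h)=af^{-1}(h)$. For $x\in A$, the formula for $j^{-1}$ gives $x\sw0j^{-1}(x\sw1)=p(x)\ot1$. This element lies in $A$, so $p(x)\in B$ by \eqref{coinv}. Hence $\theta(x)=p(x\sw0)\ot x\sw1$ maps $A$ to $B\ot H$. It is the left $B$-linear, right $H$-colinear isomorphism of \cite{BZ}, with inverse $b\ot h\mapsto(b\ot1)j(h)$.
\end{remark}

\section{Bundles over quantum real projective spaces}\label{sec.exam}

\subsection{The $SU_q(2)$-bundles}
The identity of $\cO(SU_q(2))=\cO(S^3_q)$ and the quotient map $\cO(S^3_q)\to\cO(S^2_q)$ are algebra maps that preserve parity. By Corollary~\ref{cor.triv}, the comodule algebras $\cO(S^m_q)\square_{\cO(\Z_2)}\cO(SU_q(2))$ are trivial for $m=2,3$. This is the argument of \cite[Section~5.1]{BZ}.

\subsection{The $U(1)$-bundles}
The proof of the next statement in \cite{BZ} proceeds by induction on $m$. It starts from the fact that $\cO(S^2_q)$ and $\cO(S^3_q)$ have only scalar invertible elements, for which \cite{HM} is cited. The proof below is self-contained and treats all $m$ at once.

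\begin{proposition}[{\cite[Proposition~5.1]{BZ}}]\label{nontriv}
If $m>1$, then $\cO(S^m_q)\square_{\cO(\Z_2)}\cO(U(1))$ is not cleft, and hence not trivial.
\end{proposition}

\begin{proof}
Suppose that it is cleft, and take $f$ from Proposition~\ref{main}. Since $v$ is odd and grouplike, $x=f(v)$ is an odd invertible element of $\cO(S^m_q)$.

Let $R=\bigoplus_{k\in\Z}\C[t]w^k$ be the skew Laurent polynomial algebra with $wt=qtw$, graded so that $t$ and $w$ are odd. The highest exponents of $w$ add when non-zero elements are multiplied, and so do the lowest. An invertible element is therefore a single term with an invertible coefficient, that is $\lambda w^k$ with $\lambda\in\C^\times$.

Define a parity-preserving algebra map $\varphi:\cO(S^m_q)\to R$ by
$$
z_0\mapsto(1-t^2)w,\qquad z_0^*\mapsto w^{-1},\qquad z_1,z_1^*\mapsto t,\qquad z_i,z_i^*\mapsto0\quad(i>1).
$$
Relations \eqref{sph1} and their adjoints are respected because $wt=qtw$ and $tw^{-1}=qw^{-1}t$. Relations \eqref{sph2} are respected because $z_0z_0^*\mapsto1-t^2$, $z_0^*z_0\mapsto1-q^{-2}t^2$ and $z_1z_1^*,z_1^*z_1\mapsto t^2$. Finally, $z_n$ and $z_n^*$ have the same image because $n\geq1$.

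Consider the subspace
$$
N=\Big\{\sum_kp_k(t)w^k\in R\;\Big|\;p_k(1)=0\text{ for all }k>0\Big\}.
$$
Right multiplication by $t$, $w^{-1}$ and $(1-t^2)w$ sends $p(t)w^k$ to
$$
q^kt\,p(t)w^k,\qquad p(t)w^{k-1},\qquad(1-q^{2k}t^2)p(t)w^{k+1},
$$
respectively. Each new coefficient is a multiple of $p$, and the only passage from a non-positive to a positive exponent brings in the factor $1-t^2$. So these operations preserve $N$. As $1\in N$, the image of $\varphi$ lies in $N$.

Now $\varphi(x)=\lambda w^k$ with $\lambda\neq0$ and $k$ odd, and $\varphi(x^{-1})=\lambda^{-1}w^{-k}$. Therefore $w^{|k|}\in N$ with $|k|>0$, contrary to the definition of $N$.
\end{proof}

\begin{remark}
For $m=2$, the map $\varphi$ is the familiar realisation of a generalised Weyl algebra \cite{Bav} inside a skew Laurent polynomial algebra. Ruling out cleftness by a shortage of invertible elements is the method of \cite[Appendix]{HM} and \cite{BZ}. The argument above does not need the kernel of $\varphi$, and so it requires no linear basis of a quantum sphere. A $C^*$-algebraic counterpart of the case $m=2$ is discussed in \cite{BDH}.
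\end{remark}

\end{document}
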